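\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Photon mass as a probe of the bulk geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The geometrical localization mechanism has been argued to give the photon a mass $m_\gamma=\sqrt{R}/4$, with $R$ the four dimensional Ricci scalar. That value was found on a factorized metric, which leaves no room for brane matter or dark radiation. Here the mass is computed on solutions of the five dimensional Einstein equations that contain them. Its local part is the tensor $\frac12R_{\mu\nu}-\frac{3}{16}Rg_{\mu\nu}$, which gives $m_\gamma^2=\frac{\pi G_N}{2}(\rho+5p)$ in a fluid and the tachyonic value $-R/16$ in de Sitter space. For light there is a much larger term. If dark radiation makes up a fraction $\Omega_d$ of the energy density, a photon of energy $E$ has $m_\gamma^2=-iEH\sqrt{\Omega_d}$. It is therefore absorbed by the bulk at the rate $H\sqrt{\Omega_d}$, independently of its frequency and of the AdS radius. We prove that a plasma mass can never bring the rate below this value. With the standard energy balance between brane and bulk, the effect drains the photon bath during the radiation era, and this excludes the coupling to the Ricci scalar alone. We also give the mass tensor and the absorption rate for the whole family of couplings that includes the Ricci tensor.
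\end{abstract}

\maketitle

The idea that spacetime has more than four dimensions goes back to Kaluza and Klein, who hid the extra direction by making it small. Large compact dimensions were later proposed as an explanation of the hierarchy \cite{ADD}. Randall and Sundrum (RS) then showed that even an infinite dimension is allowed, because an AdS bulk binds the graviton to a brane \cite{RS}. The same geometry does not bind a Maxwell field \cite{BG}. Ghoroku and Nakamura trapped a vector by tuning a bulk mass against a brane mass \cite{GN}. In the geometrical mechanism both masses come from one coupling to the five dimensional Ricci scalar, with a fixed coefficient \cite{ZXZ,ALTC}. Adding the Ricci tensor enlarges this to a one parameter family \cite{FAL,Sui}.

Alencar, Muniz, Landim, Jardim and Costa Filho observed that the fixed coefficient turns the mechanism into a prediction \cite{source}. They put an arbitrary four dimensional metric under the warp factor and obtained $m_\gamma=\sqrt R/4$, about $2\times10^{-69}$ kg in the present vacuum. Consistency conditions that disfavor these models have since been derived on the same kind of metric \cite{End}. However, a factorized metric solves the equations of an empty bulk only when its slices are Einstein spaces. It describes neither matter on the brane nor the dark radiation associated with a bulk black hole.

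Some of the missing physics is known from other models. With constant bulk and brane masses, the trapped vector becomes tachyonic on a de Sitter (dS) brane \cite{GU}. Particles tunnel off the brane when time and space are warped differently \cite{Dub}, and a photon in a plasma can decay into the bulk \cite{FG}. Closest to the present work, Khlebnikov computed the extinction of light by a bulk black hole for a photon localized by gravity \cite{Khl}. In holography, the related correlators at large lightlike momentum are known to scale as $\omega^{2(2\Delta-d)/(d+2)}$ \cite{CH,DS}.

In this paper we find the photon mass of the geometrical mechanism on gravitating branes. We first obtain its local part on an arbitrary brane, Eq.~(\ref{tensor}). We then include the bulk black hole and obtain our main results, the mass (\ref{main}) and the bound (\ref{rate}). Neither contains any parameter of the extra dimension, and this is what makes a cosmological test possible.

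We use the signature $(-++++)$, treat the vector as a test field and keep all charges on the brane. With $Y_{MN}=\partial_MX_N-\partial_NX_M$ and $\mathcal R_{MN}$ the five dimensional Ricci tensor, the action is
\begin{equation}
S=-\int d^5x\sqrt{-G}\left[\frac14Y_{MN}Y^{MN}+\frac12\left(\alpha\mathcal R\,G^{MN}+\beta\mathcal R^{MN}\right)X_MX_N\right].
\end{equation}
The localizing couplings of Refs.~\cite{FAL,Sui} can be written as
\begin{equation}\label{family}
\alpha=\frac{u(u-2)}{12},\qquad \beta=\frac{u(1-2u)}{3},\qquad u>0,
\end{equation}
so that $8\alpha+\beta=-u$ and $20\alpha+4\beta=-u(u+2)$. The model of Ref.~\cite{source} is $u=1/2$, for which $\alpha=-1/16$ and $\beta=0$.

We begin with a form of the field equations that holds for any metric $ds^2=dy^2+h_{\mu\nu}(x,y)dx^\mu dx^\nu$. Let $K_{\mu\nu}=\frac12\partial_yh_{\mu\nu}$, and let a hat denote a matrix with mixed indices. Write $\hat K=\kappa+\hat\Sigma$ with $\hat\Sigma$ traceless, so that $K=4\kappa$. In terms of the Ricci tensor of $h_{\mu\nu}$,
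\begin{equation}\label{gauss}
\hat{\mathcal R}=\hat R-\partial_y\hat K-K\hat K,\qquad
\mathcal R=R-2\partial_yK-K^2-{\rm tr}\,\hat K^2 .
\end{equation}
With $\Phi=X_y$, $F_{\mu\nu}=Y_{\mu\nu}$ and $\nabla$ the connection of $h_{\mu\nu}$, the equations of motion are
\begin{align}
\partial_yY_{y\mu}+(K\delta_\mu^\nu-2K_\mu{}^\nu)Y_{y\nu}+\nabla^\nu F_{\nu\mu}
&=(\alpha\mathcal R\,\delta_\mu^\nu+\beta\mathcal R_\mu{}^\nu)X_\nu+\beta\mathcal R_{y\mu}\Phi,\label{eqmu}\\
-\nabla^\mu Y_{y\mu}&=(\alpha\mathcal R+\beta\mathcal R_{yy})\Phi+\beta\mathcal R_{y\mu}X^\mu .\label{eqy}
\end{align}
Now define
\begin{equation}
\Pi_\mu=Y_{y\mu}-L_\mu{}^\nu X_\nu,\qquad \hat L=-2\alpha K-\beta\hat K=u\kappa-\beta\hat\Sigma .
\end{equation}
We insert this in (\ref{eqmu}) and use $\partial_yX_\mu=Y_{y\mu}+\partial_\mu\Phi$. The terms with $\partial_y\hat K$ cancel, leaving
\begin{equation}\label{identity}
\partial_y\Pi_\mu+\big[(K-2\hat K+\hat L)\Pi\big]_\mu+\nabla^\nu F_{\nu\mu}+L_\mu{}^\nu\partial_\nu\Phi-\beta\mathcal R_{y\mu}\Phi=W_\mu{}^\nu X_\nu ,
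\end{equation}
where
\begin{align}
\hat W&=\alpha R+\beta\hat R-\alpha(K^2+{\rm tr}\,\hat K^2)-\beta K\hat K-(K-2\hat K+\hat L)\hat L\nonumber\\
&=\alpha R+\beta\hat R+2[u+\beta(u-1)]\,\kappa\hat\Sigma-\beta(\beta+2)\hat\Sigma^2-\alpha\,{\rm tr}\,\hat\Sigma^2 .\label{W}
\end{align}
The terms in $\kappa^2$ have dropped out because of (\ref{family}). Equation (\ref{identity}) contains no delta function, even for a thin brane, so $\Pi_\mu$ is continuous. With reflection symmetry it is also odd, and the junction condition is simply $\Pi_\mu=0$. As usual, the odd field $\Phi$ is taken not to couple to the delta function in (\ref{eqy}).

Consider first $h_{\mu\nu}=w(y)^2g_{\mu\nu}(x)$, with any warp factor $w$ and an Einstein metric $g_{\mu\nu}$ of curvature $R\neq0$. Then $\hat\Sigma=0$, and $X_\mu=w^uA_\mu(x)$, $\Phi=0$ gives $\Pi_\mu=0$ everywhere. Equation (\ref{identity}) becomes the Proca equation $\nabla^\nu F_{\nu\mu}=m_\gamma^2A_\mu$ with
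\begin{equation}\label{dS}
m_\gamma^2=\Big(\alpha+\frac\beta4\Big)R=-\frac{u(u+1)}{12}R .
\end{equation}
Its divergence gives $\nabla^\mu A_\mu=0$, so (\ref{eqy}) holds too and the solution is exact. For $u=1/2$ we find $m_\gamma^2=-R/16$, opposite in sign to the value quoted in Ref.~\cite{source}. This is not a matter of convention. On a dS brane the continuum starts at $H^2/4$ \cite{GU}, so there can be no bound state at $R/16=3H^2/4$. A negative $m_\gamma^2$ also makes the longitudinal polarization a ghost \cite{HCP}. The cosmological test below uses only the transverse polarizations.

Next we put arbitrary matter on a thin RS brane, with $\mathcal R_{MN}=-4G_{MN}/\ell^2$ in the bulk. We expand in $\ell/\lambda$, where $\lambda$ is the shortest scale on which the brane fields vary, as is standard for low energy brane gravity \cite{KS}. At lowest order and for $y>0$,
\begin{equation}
h_{\mu\nu}=e^{-2y/\ell}g_{\mu\nu},\qquad \kappa=-\frac1\ell,\qquad X_\mu=e^{-uy/\ell}A_\mu,\qquad \Phi=\frac{\ell}{u+2}\nabla^\mu X_\mu ,
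\end{equation}
where the last relation comes from (\ref{eqy}). Let $\hat S=\hat R-R/4$, which scales as $e^{2y/\ell}$. The traceless part of (\ref{gauss}) is $\partial_y\hat\Sigma+K\hat\Sigma=\hat S$. Its homogeneous solution is the dark radiation, which we leave out for the moment. Then $\hat\Sigma=-\ell\hat S/2$ and $2\kappa\hat\Sigma=\hat S$. The term $\kappa\hat\Sigma$ in (\ref{W}), which a factorized metric misses, is thus of the same order as the terms it keeps. Equation (\ref{identity}) reduces to
\begin{equation}
\partial_y\Pi_\mu-\frac{u+2}{\ell}\Pi_\mu=-J_\mu,\qquad
J_\mu=\nabla^\nu F_{\nu\mu}-\frac{u}{u+2}\nabla_\mu\nabla^\nu X_\nu-W_\mu{}^\nu X_\nu .
\end{equation}
Since $J_\mu\propto e^{(2-u)y/\ell}$, a particular solution is $\Pi_\mu=\ell J_\mu/2u$. The homogeneous solution grows as $e^{(2+u)y/\ell}$. Its coefficient is fixed at the depth $e^{y/\ell}\sim\lambda/\ell$ where the expansion ends, so on the brane it is suppressed by $(\ell/\lambda)^{2u}$. To leading order the junction condition is therefore $J_\mu=0$, that is,
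\begin{equation}\label{tensor}
\nabla^\nu F_{\nu\mu}-\frac{u}{u+2}\nabla_\mu\nabla^\nu A_\nu=\mathcal M_\mu{}^\nu A_\nu,\qquad
\mathcal M_{\mu\nu}=u(u+1)\left[\Big(1-\frac{2u}{3}\Big)S_{\mu\nu}-\frac{R}{12}g_{\mu\nu}\right].
\end{equation}
As a check, $u=2$ gives $\mathcal M_{\mu\nu}=-2R_{\mu\nu}$. This is required, because Killing vectors solve the field equations for $\alpha=0$, $\beta=-2$. For $u=1/2$, and for spatial polarizations in the rest frame of a perfect fluid, we obtain
\begin{equation}\label{fluid}
\mathcal M_{\mu\nu}=\frac12R_{\mu\nu}-\frac3{16}Rg_{\mu\nu},\qquad m_\gamma^2=\frac{\pi G_N}{2}(\rho+5p).
\end{equation}
Here $\rho$ and $p$ include the vacuum energy. This equals $R/16$ only when $p=0$.

We now restore the dark radiation, setting $u=1/2$ until further notice. A spatially flat cosmological brane moves in the bulk \cite{Kraus}
\begin{equation}
ds^2=\frac{\ell^2}{z^2}\Big(-f\,d\eta^2+d\mathbf x^2+\frac{dz^2}{f}\Big),\qquad f=1-\frac{z^4}{z_h^4}.
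\end{equation}
It sits at $z_b=\ell/a$, and the region $z>z_b$ is kept on both sides. Its unit normal has $n^z=z\xi/\ell$ and $n^\eta=-Hz/f$, with $\xi=\sqrt{f+\ell^2H^2}$. For critical tension the Israel conditions give
\begin{equation}
\xi=1+\frac{4\pi G_N}{3}\ell^2\rho,\qquad \ell K=-4-\frac{4\pi G_N}{3}\ell^2(\rho-3p).
\end{equation}
For $\ell H\ll1$, $\eta$ is the conformal time of the brane and
\begin{equation}\label{friedmann}
H^2=\frac{8\pi G_N}{3}\rho+H_d^2,\qquad \dot H=-4\pi G_N(\rho+p)-2H_d^2,\qquad
H_d\equiv\frac{z_b^2}{\ell z_h^2}=H\sqrt{\Omega_d}.
\end{equation}

The polarizations transverse to the three-momentum $\mathbf q$ decouple exactly, by rotational symmetry. For a mode $X(z)e^{-i\omega\eta+i\mathbf q\cdot\mathbf x}$ the bulk equation is
\begin{equation}\label{bulk}
z\,\partial_z\Big(\frac fz\,\partial_zX\Big)+\Big(\frac{\omega^2}{f}-q^2-\frac{5}{4z^2}\Big)X=0 .
\end{equation}
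We set $X=z^{-1/2}\chi$ and $s=\int_0^z z^2dz/f$, which runs from $0$ to $\infty$. The barrier $5/4z^2$ then cancels identically:
\begin{equation}\label{chi}
\chi_{ss}+Q\chi=0,\qquad Q=k^2+\frac{m^2f}{z^4}+\frac{3f}{4z^2z_h^4},\qquad k=\frac{\omega}{z_h^2},\qquad m^2=\omega^2-q^2 .
\end{equation}
This cancellation is special to the coupling $-1/16$. We choose the solution that falls into the horizon, $\chi\to e^{iks}$. Near $z=0$ it has the expansion
\begin{equation}\label{series}
\frac{\chi}{\chi(0)}=1+\frac{m^2z^2}{2}+\frac{\mathcal G(\omega,q)\,z^3}{3}-\Big(\frac{m^4}{8}+\frac{3}{16z_h^4}\Big)z^4+O(z^5),
\end{equation}
which defines the retarded response $\mathcal G$ of the bulk.

The junction condition $\Pi_\mu=0$ reads $n^M\partial_MX=KX/8$. In terms of $\chi$ it is
\begin{equation}\label{bc}
\xi z\,\partial_z\chi-\frac{\ell Hz}{f}\,\partial_\eta\chi=\frac{\pi G_N}{2}\ell^2(\rho+p)\chi\qquad\text{at } z=z_b .
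\end{equation}
Superpose the modes (\ref{series}), let $b(\eta)$ be the value of $\chi$ at $z=0$, and denote $\partial_\eta$ by a prime. Dividing (\ref{bc}) by $z_b^2$ gives
\begin{equation}
b''+aHb'+q^2b+a^2\Big[\frac{\pi G_N}{2}(\rho+p)+\frac34H_d^2\Big]b=z_b\,\mathcal G\,b .
\end{equation}
The omitted terms carry additional powers of $\ell H$ or $\ell E$, where $E=\omega/a$ is the photon energy. The potential on the brane is $A\propto a^{1/2}b$. Using $a^{1/2}(b''+aHb')=A''-a^2(\frac12\dot H+\frac34H^2)A$ and (\ref{friedmann}), we arrive at
\begin{equation}\label{brane}
A''+q^2A+a^2\Big[\frac{\pi G_N}{2}(\rho+5p)+H_d^2\Big]A=\frac{\ell}{a^{1/2}}\,\mathcal G\big[a^{-1/2}A\big].
\end{equation}
For $H_d=0$ the local term is an independent derivation of the mass in (\ref{fluid}).

It remains to find $\mathcal G$. Without a black hole, $\chi\propto(1-imz)e^{imz}$ and $\mathcal G=im^3$. With a black hole we can prove two bounds. The first is
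\begin{equation}\label{bound1}
{\rm Im}\,\mathcal G(\omega,q)\ \ge\ \frac{\omega}{z_h^2}\qquad\text{for all }\omega>0,\ \ 0\le q\le\omega .
\end{equation}
To see this, note that for $m^2\ge0$ the function $Q$ is positive and decreasing, since $f/z^4$ and $f/z^2$ both decrease. We use Sonin's argument \cite{Szego}. For any phase $\theta$, the real solution $v={\rm Re}(e^{i\theta}\chi)$ obeys
\begin{equation}
\frac{d}{ds}\Big(v^2+\frac{v_s^2}{Q}\Big)=-\frac{Q_s}{Q^2}\,v_s^2\ge0 .
\end{equation}
The quantity in parentheses tends to $1$ at the horizon, so $v^2\le1$ for every $s$. Since $\theta$ is arbitrary, $|\chi|\le1$. The flux ${\rm Im}(\bar\chi\chi_s)$ is constant. It equals $k$ at the horizon and, by (\ref{series}), $|\chi(0)|^2\,{\rm Im}\,\mathcal G$ at $z=0$. Hence ${\rm Im}\,\mathcal G=k/|\chi(0)|^2\ge k$, as claimed.

The second bound shows that the first is saturated on the light cone at high frequency. For $m=0$ we have $\mathcal G=\chi_s(0)/\chi(0)$, and $V=Q-k^2\ge0$ satisfies
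\begin{equation}
\int_0^\infty V\,ds=\frac{3}{4z_h^3}=k\epsilon,\qquad \epsilon\equiv\frac{3}{4\omega z_h}.
\end{equation}
Equation (\ref{chi}) gives $\partial_s[(\chi_s\mp ik\chi)e^{\pm iks}]=-V\chi e^{\pm iks}$. Integrating from $0$ to $\infty$ and using $|\chi|\le1$,
\begin{equation}
|\chi_s(0)-ik\chi(0)|\le k\epsilon,\qquad |\chi_s(0)+ik\chi(0)-2ik|\le k\epsilon .
\end{equation}
Together these imply $|\chi(0)-1|\le\epsilon$, and therefore
\begin{equation}\label{bound2}
\Big|\mathcal G(\omega,\omega)-\frac{i\omega}{z_h^2}\Big|\le\frac{\epsilon}{1-\epsilon}\,\frac{\omega}{z_h^2}\qquad(\epsilon<1).
\end{equation}

We can now read off the mass of a propagating photon. Rescaling $z$ by $z_*=k^{-1/3}$ in (\ref{chi}) shows that $m^2$ enters only through $m^2z_*^2$. A wave whose amplitude changes on the Hubble time has $|m^2|\sim\omega aH$, so that $|m^2|z_*^2\sim(E\ell^2H/\Omega_d)^{1/3}$. Also $\omega z_h=E\sqrt{\ell/H_d}$. The light cone value (\ref{bound2}) thus applies when
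\begin{equation}\label{window}
\sqrt{H_d/\ell}\ll E\ll1/\ell,\qquad E\ell^2H\ll\Omega_d .
\end{equation}
In this range $\mathcal G=-z_h^{-2}\partial_\eta$, and $z_b/z_h^2=aH_d$. Up to terms of order $a^2H^2A$, Eq.~(\ref{brane}) becomes $A''+aH_dA'+q^2A=0$. The photon mass and the decay rate of the intensity per unit proper time are
\begin{equation}\label{main}
m_\gamma^2=-iEH\sqrt{\Omega_d},\qquad \Gamma_\gamma=-\frac{{\rm Im}\,m_\gamma^2}{E}=H\sqrt{\Omega_d}.
\end{equation}
The AdS radius has cancelled. The bulk acts on light as an Ohmic medium of conductivity $H_d$. In terms of the projected bulk Weyl tensor $\mathcal E_{\mu\nu}$ \cite{SMS} and the photon momentum $p^\mu$, the same result is $m_\gamma^4=\frac14\mathcal E_{\mu\nu}p^\mu p^\nu$.

A plasma on the brane adds $\omega_p^2$ to the local term of (\ref{brane}) and makes the photon timelike, with $m^2=a^2\omega_p^2$. For $EH\ll\omega_p^2$ and $E\ell\ll1$ the expansion of the universe is adiabatic and the right side of (\ref{brane}) is a small perturbation. The bound (\ref{bound1}) then gives, for every $\omega_p$ and $E$ in this range,
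\begin{equation}\label{rate}
\Gamma_\gamma=\frac{z_b\,{\rm Im}\,\mathcal G}{a\,\omega}\ \ge\ H\sqrt{\Omega_d}.
\end{equation}

The opposite limit of static fields can also be solved. For $\omega=q=0$ and $x=z^4/z_h^4$, the solutions of (\ref{bulk}) are $x^c\,{}_2F_1(c,c+\frac12;2c+\frac12;x)$ with $c=-\frac18$ and $c=\frac58$. At the horizon each diverges as $-\ln(1-x)\,\Gamma(2c+\frac12)/[\Gamma(c)\Gamma(c+\frac12)]$. Cancelling the logarithm and using the duplication formula gives
\begin{equation}\label{static}
\mathcal G(0,0)=\frac{\Gamma(1/4)^2}{8\sqrt2\,\Gamma(3/4)^2}\,\frac1{z_h^3},\qquad
m_\gamma^2=-\frac{z_b\mathcal G}{a^2}\simeq-0.774\,\frac{H_d^{3/2}}{\ell^{1/2}} .
\end{equation}
Long wavelength magnetic fields therefore see a tachyonic mass, whose square exceeds $H_d^2$ in magnitude by a factor of order $(\ell H_d)^{-1/2}$.

For the other members of the family (\ref{family}), the $5/4$ in (\ref{bulk}) is replaced by $\nu^2-1$, with $\nu=u+1$. On the light cone and for $z\ll z_h$, the infalling solution is $X=zH^{(1)}_{\nu/3}(kz^3/3)$. The Wronskian and the small argument form of the Hankel function give
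\begin{equation}
{\rm Im}\,(z\partial_z\ln X)=\frac{6\pi}{\Gamma(\nu/3)^2}\Big(\frac{kz^3}{6}\Big)^{2\nu/3},
\end{equation}
in agreement with the scaling found in Refs.~\cite{CH,DS}. A small $m^2$ adds $m^2z^2/2u$ to $z\partial_z\ln X$, and at the brane the two imaginary parts must cancel. Since $kz_b^3=E\ell^2H_d$, we obtain
\begin{equation}\label{generalu}
\Gamma_\gamma=\frac{2\pi u}{\Gamma\big(\frac{u+1}{3}\big)^2}\,H_d\Big(\frac{E\ell^2H_d}{6}\Big)^{(2u-1)/3}.
\end{equation}
This reproduces (\ref{main}) at $u=1/2$, the only value for which $E$ and $\ell$ drop out. For $u>1/2$ the rate is strongly suppressed.

To see the size of these effects we return to $u=1/2$. Table~\ref{tab} compares our values with $R/16$. On a flat brane the static solution $\chi=(1+qz)e^{-qz}$ gives a propagator proportional to $(1+\ell q)/q^2$. The Coulomb potential is then multiplied by $1+2\ell/\pi r$, so $\ell$ must be far smaller than an atom. Hence $E\ell\ll1$ holds at least up to keV energies.

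Dark radiation equivalent to $\Delta N_{\rm eff}=0.1$ gives $\Omega_d\simeq1.2\times10^{-6}$ today, or $H_d\simeq1.6\times10^{-36}$ eV. For a $2$ eV photon the conditions (\ref{window}) then hold for every $\ell$ between the Planck length and the atomic scale. Equation (\ref{main}) gives $|m_\gamma|\simeq3\times10^{-54}$ kg, fifteen orders of magnitude above the estimate of Ref.~\cite{source}. Because $m_\gamma^2$ is imaginary, it appears as a gray opacity, with optical depth $\int\sqrt{\Omega_d}\,d\ln a$.

\begin{table}[ht]
\caption{Values of $m_\gamma^2$ for the coupling to the Ricci scalar. The first three rows give the local mass when one fluid dominates. The last two give the leading contribution of dark radiation.}
\label{tab}
\centering
\begin{tabular}{|l|c|c|}\hline
Medium & $R/16$ \cite{source} & This work\\ \hline
Vacuum energy & $3H^2/4$ & $-3H^2/4$\\ \hline
Dust & $3H^2/16$ & $3H^2/16$\\ \hline
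Radiation & $0$ & $H^2/2$\\ \hline
Dark radiation, static field & $0$ & $-0.774\,H_d^{3/2}\ell^{-1/2}$\\ \hline
Dark radiation, photon of energy $E$ & $0$ & $-iEH_d$\\ \hline
\end{tabular}
\end{table}

The strongest test comes from the radiation era, because the absorbed energy feeds the black hole that absorbs it. Here we make two further assumptions. The first is that the dark radiation density obeys $\rho_d\ge0$, so the bulk has no naked singularity. The second is that the bulk adjusts quasi-statically and the lost energy joins the dark radiation, as in the usual low energy treatment of bulk emission \cite{HM}.

The time scales support the second assumption. For temperatures between $1$ keV and $10$ eV, the bulk responds in a time no longer than about $E/\omega_p^2\sim3\times10^{-11}H^{-1}$. Emission by the black hole is negligible, since its temperature $\sqrt{H_d/\ell}/\pi$ is far below that of the photons when $\ell$ is well above the Planck length. The energy balance is then
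\begin{equation}
\dot\rho_d+4H\rho_d=\bar\Gamma\rho_\gamma,\qquad \dot\rho_\gamma+4H\rho_\gamma=-\bar\Gamma\rho_\gamma ,
\end{equation}
where $\bar\Gamma$ is the average of $\Gamma_\gamma$ over the photon spectrum.

Let $r=\rho_d/\rho_\gamma$, so that $\Omega_d=r\,\Omega_\gamma$. Even if $r$ vanishes initially, the plasma decay rate $\ell\omega_p^3/E$ makes it positive at once. By (\ref{rate}),
\begin{equation}
\frac{dr}{d\ln a}=\frac{\bar\Gamma}{H}(1+r)\ge\sqrt{r\,\Omega_\gamma}\,(1+r).
\end{equation}
The square root removes any dependence on the size of the seed, and integration gives
\begin{equation}\label{runaway}
\int_{a_1}^{a_2}\sqrt{\Omega_\gamma}\;d\ln a\ \le\ 2\arctan\sqrt{r(a_2)} .
\end{equation}
The microwave background requires $\Delta N_{\rm eff}\lesssim0.3$ \cite{Planck}, that is, $r=0.227\,\Delta N_{\rm eff}\lesssim0.07$. Since $r$ only grows, the right side of (\ref{runaway}) is at most $0.52$ before recombination. Between $1$ keV and $10$ eV, however, $\Omega_\gamma>0.5$ for $4.6$ e-folds, and the left side exceeds $3.2$. Under the stated assumptions, the coupling to the Ricci scalar alone is therefore excluded for every AdS radius well above the Planck length.

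These results do not all have the same status. The identity (\ref{identity}), the mass (\ref{dS}), the bounds (\ref{bound1}) and (\ref{bound2}) and the value of $\mathcal G(0,0)$ are exact. Equations (\ref{tensor}), (\ref{main}), (\ref{rate}) and (\ref{generalu}) hold to leading order in the small parameters given with them. The exclusion also relies on the quasi-static energy balance, since we have not solved the coupled Einstein and vector equations in five dimensions. It does not extend to $u>1/2$, where the rate (\ref{generalu}) is suppressed, although by (\ref{dS}) those models also have a tachyonic photon on a dS brane.

\end{document}
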